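\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\rdim}{rdim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\tGW}{\widetilde{GW}{}}
\newcommand{\tW}{\widetilde{W}{}}
\newcommand{\hGW}{\widehat{GW}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
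\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Mixed Witt rings for involutions of any kind}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract:} Garrel attached to a central simple algebra with involution of the first kind, in characteristic not $2$, a commutative mixed Witt ring graded by the Klein group. For unitary involutions he obtained a ring graded by $\Z$. We construct a mixed Witt ring graded by the Klein group for every Azumaya algebra with involution over every commutative ring with involution. Over fields we get a commutative ring for all involutions and in all characteristics, and we show that commutativity cannot be had over general rings. We also construct a commutative ring graded by the whole involutive Brauer group.

For unitary involutions over fields, we then determine exactly how the ring depends on the algebra. Two algebras have isomorphic mixed Grothendieck-Witt rings over all extensions if and only if they generate the same subgroup of the Brauer group. For mixed Witt rings only the $2$-primary part of this subgroup matters. Finally, we find all integers $n$ for which Garrel's $\Z$-grading can be functorially reduced modulo $n$.

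MSC classes: 11E81 (primary), 11E39, 16W10, 16K50 (secondary).

\section*{Introduction}

\subsection*{Multiplying hermitian forms}

Hermitian forms over an algebra with involution $(A,\sigma)$ with centre $(K,\iota)$ can be added, but the tensor product of two of them lives over $A\otimes_K A$. When $\iota=\Id$, the involution trace form $T_\sigma$ is a hermitian Morita equivalence from $A\otimes_K A$ to $K$, as was already known to Fr\"ohlich and McEvett \cite{FM}. Garrel \cite{G1}, extending a construction of Lewis for quaternions \cite{Le}, used it to make
\[ \tGW(A,\sigma)=GW^{1}(K)\oplus GW^{-1}(K)\oplus GW^{1}(A,\sigma)\oplus GW^{-1}(A,\sigma) \]
into a commutative ring graded by the Klein group $\Gamma$, functorial for hermitian Morita equivalences, when $K$ is a field of characteristic not $2$. Its quotient by hyperbolic forms is the mixed Witt ring $\tW(A,\sigma)$.

When $\iota\neq\Id$, the Brauer class of $A$ can have any order. The substitute in \cite{G1} is a pair of $\Z$-graded rings $\hGW(A,\sigma)$ and $\hW(A,\sigma)$ involving all tensor powers of $A$. The same distinction between the two kinds remains in Garrel's work on $\lambda$-operations \cite{G2}, and his description of the prime spectrum \cite{G3} is confined to the first kind.

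The closest later work is that of Astier and Unger \cite{AU}. They extend the pairing given by $T_\sigma$ to Azumaya algebras over rings in which $2$ is invertible, with an involution of orthogonal, symplectic or unitary type, and they obtain an exchange relation for it from the Goldman element. Section \ref{sec_pairing} follows \cite{G1} and \cite{AU}, with their hypotheses removed.

\subsection*{What replaces $2$-torsion}

For any $\iota$, the form $T_\sigma$ pairs two forms $x,y$ over $A$ to a form $[x,y]$ over the centre. The pairing is sesquilinear with respect to the conjugation $q\mapsto\bar q$ of forms over the centre. It should therefore be used as in the Cayley-Dickson doubling process:
\[ (q,x)\cdot(q',y)=\bigl(qq'+[x,y],\ qy+\overline{q'}x\bigr). \]
This gives an associative $\Gamma$-graded ring over any commutative ring with involution (Theorem \ref{thm_ring}). Over a semilocal ring, conjugation is trivial on hermitian forms, so that $GW(K,\iota)\oplus GW(A,\sigma)$ is a commutative $\Z/2\Z$-graded ring whatever the order of $[A]$ may be (Theorem \ref{thm_comm}). Given the exchange relation, this is a short argument.

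It is less formal that the resulting ring is invariant under much more than Morita equivalence. Let $\sigma$ be unitary, over a field, and let $e$ be the exponent of $A$. Every hermitian form is the transfer $s_*(t)$ of a form $t$ of reduced dimension $1$ over an \'etale splitting algebra. We prove that for odd $j$ the rule
\[ \Psi_j\bigl(s_*(t)\bigr)=s_*(t^{\otimes j}) \]
is well defined, and that it is a bijection from forms over $A$ to forms over $A^{\otimes j}$ when $j$ is prime to $2e$. With a descent along extensions of odd degree, this leads to a complete classification (Theorem \ref{thm_class}). The mixed Grothendieck-Witt rings of $A$ and $B$ agree over all extensions exactly when $[A]$ and $[B]$ generate the same subgroup of $\Br(K)$. The mixed Witt rings agree exactly when the $2$-primary components do. In particular,
\[ W(A,\sigma)\simeq W(K,\iota)\quad\text{whenever $A$ has odd index.} \]
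The condition on $2$-primary components also occurs in the work of De Clercq, Qu\'eguiner-Mathieu and Zhykhovich \cite{DQZ}, as a necessary condition for two unitary involutions to be motivic equivalent.

One may also ask for a finite grading which keeps all the tensor powers of $A$. The obvious guess is $\Z/e\Z$, and such a ring exists, but it is never functorial. The grading of $\hGW$ can be functorially reduced modulo $n$ if and only if $2e$ divides $n$. That of $\hW$ can be if and only if $v_2(n)>v_2(e)$, where $v_2$ is the $2$-adic valuation (Theorem \ref{thm_period}).

\subsection*{Content of the article}

Section \ref{sec_pairing} establishes the rules of calculation for the pairing. Section \ref{sec_rings} constructs the mixed rings and discusses their commutativity, with a counterexample over the coordinate ring of the $2$-sphere (Proposition \ref{prop_sphere}). It ends with a single commutative ring containing the Witt groups of all Brauer classes (Theorem \ref{thm_total}).

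The last two sections concern unitary involutions over fields of any characteristic. Section \ref{sec_class} contains the construction of $\Psi_j$, by a deformation along spectral curves, and the classification. Section \ref{sec_period} treats finite gradings; the obstruction is found in the Picard group of a generic splitting variety.

\subsection*{Perspectives}

We do not know whether the results of Sections \ref{sec_class} and \ref{sec_period} extend to semilocal rings. The maps $\Psi_j$ behave like Adams operations, but we neither use nor prove a comparison with the $\lambda$-operations of \cite{G2}.

\subsection*{Preliminaries and conventions}

Let $(R,\iota)$ be a commutative ring with involution. We do not assume that $2$ is invertible, and $\iota$ may be ramified. An \emph{algebra with involution} is an Azumaya $R$-algebra $A$ with an involution $\sigma$ extending $\iota$. Tensor products are over $R$ unless otherwise indicated.

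A \emph{form} of sign $\eps\in\{\pm1\}$ is a regular $\eps$-hermitian form $h$ on a finitely generated projective right module. Thus $h(va,wb)=\sigma(a)h(v,w)b$ and $h(w,v)=\eps\sigma(h(v,w))$. We call it \emph{hermitian} if $\eps=1$. The two signs are kept as distinct labels in characteristic $2$. A form is hyperbolic if its module is the direct sum of two totally isotropic submodules.

We write $SW^\eps(A,\sigma)$ for the monoid of isometry classes, $GW^\eps(A,\sigma)$ for its Grothendieck group, and $W^\eps(A,\sigma)$ for the quotient by hyperbolic forms. We drop the superscript when $\eps=1$, and put $GW^\pm=GW^1\oplus GW^{-1}$. Equalities between forms are equalities of isometry classes. We write $qx$ for $q\otimes x$ when $q$ is a form over $R$, and $x^n$ for $x^{\otimes n}$.

\section{The involution trace pairing}\label{sec_pairing}

\subsection{Definition and Morita invariance}

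A \emph{Morita equivalence} $f:(B,\tau)\to(A,\sigma)$ is a form $f$ on a faithful $A$-module $P$, with an isomorphism $B\simeq\End_A(P)$ under which $\tau$ is adjoint to $f$. It sends a form $(V,h)$ over $B$ to the form $f\circ h$ on $V\otimes_BP$ given by
\[ (v\otimes w,v'\otimes w')\longmapsto f(w,h(v,v')w'). \]
We use hermitian Morita theory as in \cite[I.8, I.9]{Kn}. This composition is associative and compatible with tensor products and scalar extension, and every equivalence is invertible. The map $h\mapsto f\circ h$ is additive and preserves hyperbolic forms.

A \emph{line} over $(A,\sigma)$ is a hermitian form whose module has endomorphism ring $R$, that is, a hermitian form of reduced dimension $1$. It is the same as a hermitian Morita equivalence $(R,\iota)\to(A,\sigma)$.

Let $A^\iota$ be the ring $A$ with its $R$-algebra structure twisted by $\iota$, and let $y^\iota$ be a form $y$ over $A$ viewed over $A^\iota$. For $A=R$, identifying $R^\iota$ with $R$ through $\iota$ turns $q^\iota$ into the \emph{conjugate form} $\bar q=\iota\circ q$ on the twisted module. Conjugation is an involutive automorphism of the commutative ring $GW^\pm(R,\iota)$.

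Since $\sigma$ is an isomorphism $A^\iota\to A^{op}$, we have $\Trd\circ\sigma=\iota\circ\Trd$. Moreover the action $(a\otimes b)c=ac\sigma(b)$ identifies $A\otimes A^\iota$ with $\End_R(A)$. The form $T_\sigma(c,c')=\Trd(\sigma(c)c')$ is regular and hermitian, and its adjoint involution is $\sigma\otimes\sigma$. So $T_\sigma$ is a Morita equivalence $(A\otimes A^\iota,\sigma\otimes\sigma)\to(R,\iota)$.

\begin{defi}
Let $(V,z)$ be a form over $(B\otimes A,\tau\otimes\sigma)$ and $(V',y)$ a form over $(A,\sigma)$. We define $[z,y]$ as the form over $(B,\tau)$ obtained by applying the equivalence $\Id_B\otimes T_\sigma$ to $z\otimes y^\iota$.
\end{defi}

Its module is $V\otimes_AV'$, where $A$ acts on the left of $V'$ through $\sigma$, and
\begin{equation}\label{eq_formula}
[z,y](v\otimes w,v'\otimes w')=(\Id_B\otimes\Trd_A)\bigl(z(v,v')\cdot(1\otimes\sigma(y(w,w')))\bigr).
\end{equation}
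The pairing is biadditive, multiplies signs, commutes with scalar extension, and is hyperbolic as soon as one argument is. It therefore passes to $GW$ and $W$. For $B=R$ it pairs two forms over $A$ to a form over $R$.

Let $x,y$ be forms over $A$, and $x',y'$ forms over $B$. From \eqref{eq_formula}, $\Trd\circ\sigma=\iota\circ\Trd$ and $\Trd_{B\otimes A}=\Trd_B\otimes\Trd_A$, we read off
\begin{equation}\label{eq_rules}
[y,x]=\overline{[x,y]},\qquad [x'\otimes x,y]=[x,y]\,x',\qquad [x'\otimes x,y'\otimes y]=[x',y'][x,y].
\end{equation}
In particular $[qx,y]=q[x,y]$ and $[x,qy]=\bar q[x,y]$ for a form $q$ over $R$.

The next statement is proved in \cite{G1} for fields and $\iota=\Id$, by the same calculation.

\begin{prop}\label{prop_morita}
If $f:(B,\tau)\to(A,\sigma)$ is a Morita equivalence, then $T_\sigma\circ(f\otimes f^\iota)\simeq T_\tau$ as Morita equivalences. Consequently $[f\circ x,f\circ y]=[x,y]$ for all forms $x,y$ over $B$, and $[t,t]=\qf1$ for every line $t$.
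\end{prop}

\begin{proof}
Let $P$ be the module of $f$ and $\eps$ its sign. The left-hand side is $[f,f]$, on $P\otimes_AP$. Define $\phi:P\otimes_AP\to\End_A(P)=B$ by $\phi(v\otimes w)=vf(w,-)$. It is bijective because $P$ is projective and $f$ is regular. It satisfies
\begin{gather*}
\phi(bv\otimes b'w)=b\,\phi(v\otimes w)\,\tau(b'),\qquad \tau(\phi(v\otimes w))=\eps\phi(w\otimes v),\\
\Trd_B\phi(v\otimes w)=\Trd_Af(w,v).
\end{gather*}
The last identity can be checked after a faithfully flat splitting extension, where it says that $MN$ and $NM$ have the same trace for rectangular matrices $M,N$. Thus $\phi$ is a bimodule isomorphism, and
\begin{align*}
T_\tau(\phi(v\otimes w),\phi(v'\otimes w'))&=\eps\Trd_B\phi(wf(v,v')\otimes w')\\
&=\eps\Trd_A\bigl(f(w',w)f(v,v')\bigr)=\Trd_A\bigl(f(v,v')\sigma(f(w,w'))\bigr).
\end{align*}
So $\phi$ is an isometry. The first consequence follows by composing with $x\otimes y^\iota$, and the second by taking $f=t$.
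\end{proof}

\subsection{The exchange relation}

The Goldman element $g=\sum a_i\otimes b_i\in A\otimes A$ is characterized by $\sum a_icb_i=\Trd(c)$ for all $c\in A$. It satisfies $g^2=1$, and $c\mapsto gcg$ is the switch automorphism of $A\otimes A$ \cite[IV.4.1]{KO}. In particular $g$ is fixed by the switch. Applying $\sigma$ to the defining identity gives $\sum\sigma(b_i)\otimes\sigma(a_i)=g$, hence $(\sigma\otimes\sigma)(g)=g$.

\begin{prop}\label{prop_exchange}
Let $z$ be a form over $B\otimes A$, and let $x,y$ be forms over $A$. Then
\[ [z,y]\otimes x=[x,y]\,z \]
as forms over $B\otimes A$.
\end{prop}

\begin{proof}
Let $H=z\otimes x$, a form over $B\otimes A\otimes A$, and write $g$ for $1\otimes g$. Let $H'$ be obtained from $H$ by switching the two factors $A$. It lives on the same group, with the action $m*c=mgcg$, and $H'(m,m')=gH(m,m')g$. The map $m\mapsto mg$ is an isometry $H\to H'$, since $mcg=(mg)*c$ and $H'(mg,m'g)=H(m,m')$. Now contract the last factor with $y$. Formula \eqref{eq_formula} gives $[H,y]=[x,y]z$ and $[H',y]=[z,y]\otimes x$.
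\end{proof}

\begin{coro}\label{cor_unit}
Let $u$ be an element of $SW(A,\sigma)$ with $[u,u]=1$. For every $(B,\tau)$, the map $x\mapsto x\otimes u$ is a bijection $SW(B,\tau)\to SW(B\otimes A,\tau\otimes\sigma)$ which preserves the pairing. The same holds with $GW$ or $W$ in place of $SW$ throughout.
\end{coro}

\begin{proof}
The map $z\mapsto[z,u]$ is a left inverse by \eqref{eq_rules}, and a right inverse by Proposition \ref{prop_exchange}. The pairing is preserved by \eqref{eq_rules}.
\end{proof}

\subsection{Transfers}

Suppose that $R$ is an algebra over a commutative ring $R_0$ and that $\iota$ is $R_0$-linear. A \emph{Frobenius algebra} $(L,s)$ is a commutative $R_0$-algebra $L$, free of finite rank, with a linear form $s:L\to R_0$ such that $(a,b)\mapsto s(ab)$ is regular. Put $A_L=A\otimes_{R_0}L$. A form $h$ over $A_L$ has a \emph{transfer} $s_*h=(\Id_A\otimes s)\circ h$ over $A$. The transfer commutes with conjugation, and the definitions give the projection formulas
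\begin{equation}\label{eq_proj}
s_*(x\otimes y_L)=s_*(x)\otimes y,\qquad s_*[x,y_L]=[s_*x,y],\qquad s_*[y_L,x]=[y,s_*x].
\end{equation}

\begin{lem}\label{lem_lift}
Let $V$ be a finitely generated projective $A_L$-module. The transfer is a bijection from the hermitian forms on $V$ over $A_L$ to the hermitian forms on $V$ over $A$ for which $L$ acts by self-adjoint operators.
\end{lem}

\begin{proof}
As $s$ identifies $L$ with its dual, composition with $\Id\otimes s$ is a bijection $\Hom_{A_L}(V,A_L)\to\Hom_A(V,A)$. This shows that the transfer is injective, and that it preserves and reflects regularity. Given $h$ over $A$, let $t(v,-)$ be the preimage of $h(v,-)$. By uniqueness of preimages, $t(va,-)=\sigma(a)t(v,-)$ for $a\in A$, and also for $a\in L$ if $L$ acts by self-adjoint operators. Then $\sigma(t(-,v))$ is another preimage of $h(v,-)$, so $t$ is hermitian.
\end{proof}

\section{Mixed rings over a ring with involution}\label{sec_rings}

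\subsection{The ring structure}

Let $\Gamma=\Z/2\Z\times\{\pm1\}$, and consider the $\Gamma$-graded group
\[ \tGW(A,\sigma)=GW^\pm(R,\iota)\oplus GW^\pm(A,\sigma). \]
The two summands are its even and odd parts. For $q,q'$ even and $x,y$ odd we set
\begin{equation}\label{eq_product}
q\cdot q'=qq',\qquad q\cdot x=qx,\qquad x\cdot q=\bar qx,\qquad x\cdot y=[x,y].
\end{equation}
We define $\tW(A,\sigma)$ in the same way. We also put
\[ \tGW^\eps(A,\sigma)=GW(R,\iota)\oplus GW^\eps(A,\sigma), \]
and likewise $\tW^\eps(A,\sigma)$. These are stable under the product.

\begin{thm}\label{thm_ring}
For every $(R,\iota)$ and every $(A,\sigma)$, the product \eqref{eq_product} makes $\tGW(A,\sigma)$ and $\tW(A,\sigma)$ into associative $\Gamma$-graded rings.

Scalar extension is a morphism of graded rings, and transfers are bimodule morphisms. Every Morita equivalence induces, functorially, a ring isomorphism which is the identity on the even part and multiplies signs by its own sign on the odd part.
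\end{thm}

\begin{proof}
Associativity for triples with at most one odd entry follows from the module structure, since the even part is commutative and conjugation is multiplicative. With two odd entries, \eqref{eq_rules} gives
\[ (q\cdot x)\cdot y=q[x,y]=q\cdot(x\cdot y),\qquad (x\cdot q)\cdot y=\bar q[x,y]=x\cdot(q\cdot y), \]
\[ (x\cdot y)\cdot q=q[x,y]=[x,\bar qy]=x\cdot(y\cdot q). \]
With three, Proposition \ref{prop_exchange} for $B=R$ gives
\[ x\cdot(y\cdot z)=\overline{[y,z]}\,x=[z,y]\,x=[x,y]\,z=(x\cdot y)\cdot z. \]
The other assertions follow from the compatibility of the pairing with scalar extension, from \eqref{eq_proj}, and from Proposition \ref{prop_morita}.
\end{proof}

\subsection{Commutativity}

\begin{thm}\label{thm_comm}
The following statements hold, and so do their analogues for $\tW$.
\begin{enumerate}
\item If $\iota=\Id$, then $\tGW(A,\sigma)$ is commutative. For a field of characteristic not $2$, it is the ring of \cite{G1}.
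\item If $R$ is semilocal, then $\tGW^\eps(A,\sigma)$ is commutative for every $\iota$ and $\eps$.
\item Let $R$ be a field and $\iota\neq\Id$. Multiply the product $a\cdot b$ by $\qf{-1}$ whenever $a$ is odd and $b$ has sign $-1$. Then $\tGW(A,\sigma)$ becomes a commutative $\Gamma$-graded ring, functorial for scalar extension and hermitian Morita equivalences, in which the subring $\tGW^1(A,\sigma)$ is unchanged.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{eq_rules} and \eqref{eq_product}, each of these rings is commutative as soon as conjugation is trivial on its even part. This proves (1), the product being the one used in \cite{G1}.

For (2), let $(V,q)$ be a hermitian form over $R$. The rank of $V$ is an $\iota$-invariant function on $\Spec R$, since $q$ is regular. After decomposing $R$ into $\iota$-stable factors, we may assume that the rank is constant, so that $V$ is free. The quotient of $R$ by its Jacobson radical $J$ is a product of $\iota$-stable factors. Each is either a field or a product of two fields exchanged by $\iota$.

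Over each factor, $q\perp\qf1$ has an orthogonal basis: over a field because it is not alternating, and in the other case by choosing dual bases. Lift these bases to a basis of $V\oplus R$. The Gram matrix is diagonal modulo $J$, with invertible diagonal entries, so the Gram-Schmidt process applies. Hence $q\perp\qf1=\qf{a_1,\dots,a_n}$ with $\iota(a_i)=a_i$, and $\bar q=q$ in $GW(R,\iota)$.

In (3), the correcting factor is a bimultiplicative function on $\Gamma\times\Gamma$ with values in the central subgroup $\{\qf{1},\qf{-1}\}$. So associativity and functoriality are preserved. A form $q$ of sign $\eps$ over $R$ is diagonalizable, with entries such that $\iota(a)=\eps a$, and thus $\bar q=\qf\eps q$. The corrected product of an odd $x$ by $q$ is therefore $qx$. If $x,y$ are odd of signs $\eps,\eps'$, their corrected products in the two orders are $\qf{\eps'}[x,y]$ and $\qf\eps[y,x]=\qf{\eps}\qf{\eps\eps'}[x,y]$, which agree.
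\end{proof}

The hypothesis on $R$ in (2) cannot be dropped, even by changing the product of odd elements.

\begin{prop}\label{prop_sphere}
Let $R=\mathbb{C}[X_1,X_2,X_3]/(X_1^2+X_2^2+X_3^2-1)$, where $\iota$ conjugates the coefficients. Then $\tW^1(R,\iota)$ is not commutative. Moreover, its underlying $W(R,\iota)$-module has no structure of commutative $\Z/2\Z$-graded $W(R,\iota)$-algebra for which the odd element $\qf1$ is invertible and hermitian Morita self-equivalences act by algebra automorphisms.
\end{prop}

\begin{proof}
A hermitian form over $R$ defines a complex vector bundle on $S^2$, which splits into a positive part $E_+$ and a negative part $E_-$. The integer $c_1(E_+)-c_1(E_-)$ is additive. It vanishes on hyperbolic forms, because a Lagrangian projects isomorphically onto both parts. Let $\ell$ be the restriction of $\qf{1,1}$ to the image of the self-adjoint idempotent
\[ \frac12\begin{pmatrix}1+X_3&X_1-iX_2\\X_1+iX_2&1-X_3\end{pmatrix}. \]
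This is a positive definite line whose bundle is the Hopf bundle. The invariant is $\pm2$ on $\ell^2$ and $0$ on $\qf1$, so $\ell^2\neq1$ in $W(R,\iota)$. As $\ell\bar\ell=[\ell,\ell]=1$, we get $\bar\ell\neq\ell$, and $\ell$ does not commute with the odd element $x=\qf1$.

The line $\ell$ is also a self-equivalence, sending $x$ to $\ell x$. In an algebra as in the statement we would have $x^2=(\ell x)^2=\ell^2x^2$, and hence $\ell^2=1$.
\end{proof}

\subsection{All Brauer classes at once}

Let $\mathbf{B}$ be the groupoid of algebras with involution over $(R,\iota)$ and isomorphism classes of hermitian Morita equivalences. As in \cite{G1}, it is symmetric monoidal, with constraints induced by the usual isomorphisms of algebras. Every object is invertible, thanks to $T_\sigma$.

The symmetry of $A\otimes A$ is given by the form $\qf1$ on $A\otimes A$, with the left action twisted by the switch. Left multiplication by $g$ is an isometry of bimodules from it to the identity equivalence. Thus $\mathbf B$ is \emph{strongly symmetric} in the terminology of \cite{G1}, or a \emph{strictly commutative Picard category} in that of Deligne. We write $\Br(R,\iota)$ for its group of isomorphism classes; see \cite{PS,BRY} for such involutive Brauer groups.

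\begin{thm}\label{thm_total}
One can choose a representative $A_\alpha$ of each $\alpha\in\Br(R,\iota)$, with $A_0=R$, and hermitian Morita equivalences $m_{\alpha,\beta}:A_\alpha\otimes A_\beta\to A_{\alpha+\beta}$, such that
\[ \bigoplus_{\alpha\in\Br(R,\iota)}GW^\pm(A_\alpha) \]
is a commutative graded ring for the product $xy=m_{\alpha,\beta}\circ(x\otimes y)$. The same choices work for $W$.

If $\iota=\Id$, they can be made so that, for every $\alpha\neq0$, the components of degrees $0$ and $\alpha$ form the ring $\tGW(A_\alpha)$.
\end{thm}

\begin{proof}
A morphism $d:C_1\to C_0$ of abelian groups defines a strictly commutative Picard category. Its objects are the elements of $C_0$, and its morphisms $a\to b$ are the $c\in C_1$ with $dc=b-a$. By \cite[1.4.13]{De}, every strictly commutative Picard category is equivalent to one of these, so $\mathbf B$ comes from some $d$, with cokernel $\Br(R,\iota)$.

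Choose a free resolution $0\to F_1\to F_0\to\Br(R,\iota)\to0$. The identity of $\Br(R,\iota)$ lifts to a morphism of complexes $F_\bullet\to C_\bullet$. The category defined by $F_\bullet$ is equivalent to the discrete category $\Br(R,\iota)$. We obtain a symmetric strong monoidal functor $\Br(R,\iota)\to\mathbf B$ which induces the identity on isomorphism classes, and we normalize it to preserve the unit object. Its structural morphisms are the $m_{\alpha,\beta}$. Their compatibility with the associativity, unit and symmetry constraints gives the axioms of a commutative ring.

Let now $\iota=\Id$. The group $\Br(R,\iota)$ is killed by $2$. So is the group $\Lambda$ of lines over $R$, since $\ell^2=[\ell,\ell]=1$. Write $T_\alpha$ for the involution trace form of $A_\alpha$. Both $T_\alpha$ and $m_{\alpha,\alpha}$ are morphisms $A_\alpha\otimes A_\alpha\to R$, so $T_\alpha=\ell(\alpha)m_{\alpha,\alpha}$ for a unique $\ell(\alpha)\in\Lambda$.

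Identify $A_{\alpha+\beta}$ with $A_\alpha\otimes A_\beta$ through $m_{\alpha,\beta}$. Then $m_{\alpha+\beta,\alpha+\beta}$ becomes $m_{\alpha,\alpha}\otimes m_{\beta,\beta}$, because our functor is symmetric monoidal. Likewise $T_{\alpha+\beta}$ becomes $T_\alpha\otimes T_\beta$, by Proposition \ref{prop_morita} and the multiplicativity of the reduced trace. Hence $\ell$ is a group morphism.

Choose an $\mathbb F_2$-basis $(\alpha_i)$ of $\Br(R,\iota)$. Let $c$ be the symmetric bimultiplicative function with $c(\alpha_i,\alpha_i)=\ell(\alpha_i)$ and $c(\alpha_i,\alpha_j)=1$ for $i\neq j$. Then $c(\alpha,\alpha)=\ell(\alpha)$ for all $\alpha$. Replacing $m_{\alpha,\beta}$ by $c(\alpha,\beta)m_{\alpha,\beta}$ preserves the ring axioms and gives $m_{\alpha,\alpha}=T_\alpha$.
\end{proof}

\section{Dependence on the Brauer class}\label{sec_class}

From now on, $K/k$ is a separable quadratic extension of fields of any characteristic, with nontrivial automorphism $\iota$. All forms and Morita equivalences are hermitian. An \emph{extension} is a field $F\supset k$ such that $K_F=K\otimes_kF$ is a field. We write $\exp(A)$ for the order of $[A]$ in $\Br(K)$.

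We use the following classical facts \cite{KMRT,Kn}. Brauer-equivalent algebras with involution over $(K,\iota)$ are Morita equivalent, and one of them is a division algebra. Every module carries a form. Witt's decomposition and cancellation theorems hold, and the hyperbolic forms are the $h\perp\qf{-1}h$. Forms over $(K,\iota)$ are diagonalizable, and are classified by their dimension if $k$ is finite.

\subsection{Presentations}

\begin{lem}\label{lem_lines}
Let $L$ be an \'etale algebra over $k$ or over an extension, and let $t,t'$ be lines over $A_L$. Then $[t',t]=\qf c$ and $t'=\qf ct$ for some $c\in L^\times$. In particular $t'^2=t^2$.
\end{lem}

\begin{proof}
The form $[t',t]$ is a line over the semilocal ring $K\otimes_kL$, so it is some $\qf c$. By Propositions \ref{prop_morita} and \ref{prop_exchange}, $t'=[t,t]t'=[t',t]t$. Finally $\qf{c^2}=\qf1$.
\end{proof}

\begin{defi}
A presentation of a form $h$ over $(A,\sigma)$ is a triple $(L,s,t)$, where $(L,s)$ is an \'etale Frobenius $k$-algebra, $t$ is a line over $A_L$, and $s_*t=h$.
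\end{defi}

We produce presentations by the usual construction of spectral covers (compare \cite{BNR}). Let $(V,h)$ have reduced dimension $n\geq1$, and let $S$ be the $k$-space of self-adjoint elements of $\End_A(V)$. Over an algebraic closure $\bar k$, the algebra $\End_A(V)$ becomes $M_n(\bar k)\times M_n(\bar k)$, and $S$ becomes the space of pairs $(b,b^{\mathsf T})$, which we identify with $M_n(\bar k)$.

Let $R_0$ be $k$ or $k[X]$. We call $b\in S\otimes_kR_0$ \emph{cyclic} if $1,b,\dots,b^{n-1}$ are linearly independent at every point of $\Spec R_0$. The reduced characteristic polynomial $\chi_b$ lies in $R_0[Y]$. Put $L_b=R_0[Y]/(\chi_b)$, and let $s_b:L_b\to R_0$ be the coefficient of $Y^{n-1}$ in the basis $1,Y,\dots,Y^{n-1}$. Then $(L_b,s_b)$ is a Frobenius algebra, whether or not it is \'etale. It acts on $V_{R_0}$ by self-adjoint operators, with $Y$ acting as $b$.

\begin{lem}\label{lem_spectral}
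If $b$ is cyclic, there is a unique line $t_b$ over $A_{L_b}$, on the module $V_{R_0}$, whose transfer along $s_b$ is the form $h_{R_0}$ itself. For $R_0=k[X]$, its formation commutes with evaluation at elements of $k$.
\end{lem}

\begin{proof}
By Lemma \ref{lem_lift}, it suffices to see that $V_{R_0}$ is projective of reduced dimension $1$ over $A_{L_b}$. We may check this after extending scalars to $\bar k$. By ordinary Morita theory, we are then considering the free module of rank $n$ over $R_0\otimes_k\bar k$, with $Y$ acting by $b$ or by $b^{\mathsf T}$. At each closed point it has a cyclic vector. By Nakayama's lemma it is locally a quotient of $L_b\otimes_k\bar k$. As both are free of rank $n$ over $R_0\otimes_k\bar k$, it is an invertible $L_b\otimes_k\bar k$-module.
\end{proof}

Every form has a presentation. If $k$ is infinite, take $(L_b,s_b,t_b)$ for some $b\in S$ with $\chi_b$ separable, which is a nonempty open condition. If $k$ is finite, then $A$ is split and $h$ is a sum of lines, so we can take $L=k^n$.

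\subsection{Odd powers}

We need a version of Harder's theorem on forms over polynomial rings. The proof by Hermite reduction is classical (see \cite{Ge,Dj}). We include it in order to cover division algebras in all characteristics.

\begin{lem}\label{lem_harder}
If $H$ is a form over $A\otimes_kk[X]$, then its specializations $H(0)$ and $H(1)$ are isometric.
\end{lem}

\begin{proof}
By Morita theory we may assume that $A=D$ is a division algebra. Then $D[X]$ is a left and right principal ideal domain, with division ring of fractions $D(X)$. We argue by induction on the rank of the module $M$ of $H$, which is free.

If $H$ is isotropic, there is an isotropic vector $v$ belonging to a basis of $M$, and by regularity a vector $w$ with $H(v,w)=1$. They span an orthogonal summand whose specializations are both hyperbolic planes, and we conclude by induction.

Suppose that $H$ is anisotropic. Let $\partial$ be the degree in $X$ on $D(X)$. For a $D[X]$-lattice $N$ of rank $m\geq1$ in an anisotropic space $H$ over $D(X)$, with Gram matrix $G$, put
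\[ \mu(N)=\min_{v\in N\setminus0}\partial H(v,v),\qquad \Delta(N)=\frac{\partial\Nrd(G)}{\deg D}. \]
The minimum exists because the values of $H$ on $N$ have a common denominator, and $\Delta$ does not depend on the basis. We claim that $m\mu(N)\leq\Delta(N)$.

Let $v_1$ attain the minimum. It generates the direct summand $N\cap v_1D(X)$, so it belongs to a basis. If $m=1$ we have equality. Otherwise let $N'$ be the orthogonal projection of $N$ to $v_1^\perp$, so that $\Delta(N)=\mu(N)+\Delta(N')$. By Euclidean division, each nonzero $v'\in N'$ has a lift $v=v'+v_1c\in N$ with $\partial c<0$. In
\[ H(v,v)=H(v',v')+\sigma(c)H(v_1,v_1)c, \]
the left-hand side has degree at least $\mu(N)$ and the last term has smaller degree. So $\mu(N')\geq\mu(N)$, and the claim follows by induction on $m$.

Since $H$ is regular on $M$, we have $\Delta(M)=0$. Thus some $H(v,v)$ is a nonzero constant. We split off this constant form and conclude by induction.
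\end{proof}

\begin{thm}\label{thm_adams}
Let $j\geq1$ be odd. If $(L,s,t)$ is a presentation of $h$, the isometry class of
\[ \Psi_j(h)=s_*(t^j) \]
depends only on that of $h$. The map $\Psi_j:SW(A,\sigma)\to SW(A^{\otimes j},\sigma^{\otimes j})$ is additive and $SW(K,\iota)$-linear, preserves reduced dimensions, commutes with scalar extension, and satisfies
\[ [\Psi_jx,\Psi_jy]=[x,y]. \]
It is bijective if $j$ is prime to $2\exp(A)$.
\end{thm}

\begin{proof}
The reduced dimensions of $h$ and $s_*(t^j)$ both equal $n=\dim_kL$. This proves independence of the presentation when $k$ is finite or $n=0$. Assume that $k$ is infinite and $n\geq1$, and fix $(V,h)$. For cyclic $b\in S$, put
\[ \Phi(b)=(s_b)_*(t_b^j). \]

\emph{Every presentation computes some $\Phi(b)$.} Given $(L,s,t)$, use an isometry to identify the module of $t$ with $V$. This embeds $L$ in $S$. As $k$ is infinite, $L$ is generated by one element $b$. It is cyclic, and $L=L_b$. We have $s(a)=s_b(ca)$ for some $c\in L^\times$, so $t_b=\qf ct$ by Lemma \ref{lem_spectral}. Since $j$ is odd,
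\[ \Phi(b)=(s_b)_*(\qf{c^j}t^j)=(s_b)_*(\qf ct^j)=s_*(t^j). \]

\emph{The form $\Phi(b)$ does not depend on $b$.} A matrix is not cyclic exactly when $b-\lambda$ has rank at most $n-2$ for some $\lambda$. Matrices of rank at most $n-2$ have codimension $4$, so the non-cyclic locus $Z\subset M_n(\bar k)$ has codimension at least $3$ (it is empty if $n=1$). Let $b_0,b_1\in S$ be cyclic. The union of the straight lines joining $b_i$ to a point of $Z$ has dimension at most $\dim Z+1<n^2$. As $k$ is infinite, there is thus some $b\in S$ such that both
\[ \beta_i=b_i+X(b-b_i)\in S\otimes_kk[X] \]
are cyclic. By Lemma \ref{lem_spectral}, $(s_{\beta_i})_*(t_{\beta_i}^j)$ is a regular form over $A^{\otimes j}\otimes_kk[X]$, with specializations $\Phi(b_i)$ at $0$ and $\Phi(b)$ at $1$. Lemma \ref{lem_harder} gives $\Phi(b_0)=\Phi(b)=\Phi(b_1)$. Hence $\Psi_j$ is well defined.

\emph{Properties.} Presentations can be added, by taking products of \'etale algebras, and extended to any extension of $k$. For $a\in k^\times$ we have $\Psi_j(\qf ah)=\qf{a^j}\Psi_j(h)=\qf a\Psi_j(h)$, which gives linearity.

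Let $(L,s,t)$ and $(L',s',t')$ be presentations of $x$ and $y$, and extend $t$ and $t'$ to $L\otimes_kL'$. There $[t,t']=\qf c$ by Lemma \ref{lem_lines}, and $[t^j,t'^j]=\qf{c^j}=\qf c$ by \eqref{eq_rules}. By \eqref{eq_proj}, both $[x,y]$ and $[\Psi_jx,\Psi_jy]$ equal $(s\otimes s')_*\qf c$.

\emph{Bijectivity.} Let $j$ be prime to $2\exp(A)$. Choose $j'\geq1$ with $jj'=1+2m$, where $m$ is a positive multiple of $\exp(A)$. There is a line $w$ over $A^{\otimes m}$. For any presentation $(L,s,t)$ of $h$, Lemma \ref{lem_lines} gives $t^{2m}=w_L^2$. As $(L,s,t^j)$ is a presentation of $\Psi_jh$, we get
\[ \Psi_{j'}\Psi_j(h)=s_*(t\otimes w_L^2)=h\otimes w^2. \]
This composite is bijective by Corollary \ref{cor_unit}. So $\Psi_j$ is injective and $\Psi_{j'}$ is surjective. The injectivity statement also applies to $\Psi_{j'}$ on $A^{\otimes j}$, since $j'$ is prime to $2\exp(A^{\otimes j})$. Both maps are therefore bijective.
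\end{proof}

By linearity, $\Psi_j$ sends $h\perp\qf{-1}h$ to $\Psi_jh\perp\qf{-1}\Psi_jh$. When it is bijective, it thus matches the hyperbolic forms on both sides, preserves Witt indices, and induces an isomorphism of Witt groups.

\begin{coro}\label{cor_invol}
Let $A$ and $B$ have the same degree, admit involutions extending $\iota$, and generate the same subgroup of $\Br(K)$. There is a bijection between the conjugacy classes of such involutions on $A$ and on $B$, under which corresponding involutions have isometric involution trace forms and the same Witt index over every extension.
\end{coro}

\begin{proof}
We can write $[B]=j[A]$ with $j\geq1$ prime to $2\exp(A)$. Conjugacy classes of involutions on $A$ correspond, by adjunction, to similarity classes of forms of reduced dimension $\deg A$, and the trace form of the involution adjoint to $h$ is $[h,h]$. Apply $\Psi_j$, followed by a Morita equivalence $A^{\otimes j}\to B$.
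\end{proof}

\subsection{Algebras of odd exponent}

The following descent uses Scharlau's linear form, in the manner of Bayer-Fluckiger and Lenstra \cite{BL}.

\begin{prop}\label{prop_odd}
Let $(C,\theta)$ have odd exponent. There is a unique $u_C\in W(C^{\otimes2},\theta^{\otimes2})$ such that $(u_C)_F=t^2$ for every extension $F$ and every line $t$ over $C_F$. It satisfies $[u_C,u_C]=1$.
\end{prop}

\begin{proof}
The index of $C$ is odd, so $C$ carries a form of odd reduced dimension. The \'etale algebra in a presentation of this form has a factor $L=k(\alpha)$ of odd degree $2m+1$, and there is a line $t_0$ over $C_L$. Note that $K_L$ is a field.

Define $s:L\to k$ by $s(1)=1$ and $s(\alpha^i)=0$ for $1\leq i\leq2m$. For the form $s_*\qf1$, the orthogonal of $1$ has dimension $2m$ and contains the totally isotropic space spanned by $\alpha,\dots,\alpha^m$. So $s_*\qf1=1$ in $W(K,\iota)$. By \eqref{eq_proj}, $x=s_*(x_L)$ for every Witt class $x$. The only possible choice is therefore $u_C=s_*(t_0^2)$.

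If $t$ is a line over $C_F$, then $t_0^2=t^2$ over $L\otimes_kF$ by Lemma \ref{lem_lines}. Hence $(u_C)_F=(s_*\qf1)_F\,t^2=t^2$. Finally,
\[ [u_C,u_C]=s_*[t_0^2,(u_C)_L]=s_*[t_0^2,t_0^2]=s_*\qf1=1. \qedhere \]
\end{proof}

\subsection{The generic line and the classification}\label{sec_generic}

Let $U_0=\Spec\cO_0$ be the $k$-scheme of idempotents of reduced rank $1$ in $\Sym(A,\sigma)$. Since $\Sym(A,\sigma)\otimes_kK=A$, the $K$-scheme $U=\Spec\cO$, where $\cO=K\otimes_k\cO_0$, is the scheme of all idempotents of reduced rank $1$ in $A$.

Sending $p$ to the right ideal $pA$ defines a morphism $\pi:U\to\SB(A)$ to the Severi-Brauer variety. The idempotents generating a given right ideal $I$ form an affine space under $\{a\in I\mid aI=0\}$, and $\pi$ is a torsor under the corresponding vector bundle. So $U$ is smooth and integral, $K(U)$ is purely transcendental over $K(\SB(A))$, and $\pi^*$ is an isomorphism on Picard groups. We use two classical results \cite[\S5.4]{GS}:
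\begin{itemize}
\item (Amitsur) the kernel of $\Br(K)\to\Br(K(\SB(A)))$ is generated by $[A]$;
\item (Lichtenbaum) if $\deg A\geq2$, then $\Pic(\SB(A))$ is infinite cyclic, generated by a class which becomes $\mathcal O(\exp(A))$ on projective space over $\bar K$.
\end{itemize}

The field $F_A=k(U_0)$ is an extension, with $K_{F_A}=K(U)$. The universal idempotent $p\in A\otimes_k\cO_0$ is symmetric, so $\qf1_\sigma$ restricts to a line on the right ideal generated by $p$. We call it the \emph{generic line} $t_{\rm gen}$.

\begin{thm}\label{thm_class}
Let $(A,\sigma)$ and $(B,\tau)$ be algebras with involution over $(K,\iota)$. The following are equivalent:
\begin{enumerate}
\item $[A]$ and $[B]$ generate the same subgroup of $\Br(K)$;
\item for all extensions $F$, there are isomorphisms of graded $GW(K_F,\iota)$-algebras $\tGW^1(A_F,\sigma_F)\simeq\tGW^1(B_F,\tau_F)$, compatible with scalar extension;
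\item for each extension $F$, these two graded rings are isomorphic.
\end{enumerate}
The same holds for $\tW^1$ and $W(K_F,\iota)$, with $[A]$ and $[B]$ replaced in {\rm(1)} by their $2$-primary components.
\end{thm}

\begin{proof}
Assume (1), and write $[B]=j[A]$ with $j\geq1$ prime to $2\exp(A)$. Take the identity on the even part. On the odd part, take $\Psi_j$ followed by a fixed Morita equivalence $A^{\otimes j}\to B$. By Theorem \ref{thm_adams} and Proposition \ref{prop_morita}, this gives (2), both for $\tGW^1$ and for $\tW^1$.

For $\tW^1$ we must also pass from $A$ to its $2$-primary component. Write $\exp(A)=2^ae'$ with $e'$ odd, and choose $c\geq1$ with $1+2^{a+1}c\equiv0\pmod{e'}$. Then $C=A^{\otimes2^ac}$ has odd exponent, and $A\otimes C^{\otimes2}$ represents the $2$-primary component of $[A]$. By Proposition \ref{prop_odd} and Corollary \ref{cor_unit}, the maps $x\mapsto x\otimes(u_C)_F$ on the odd parts define compatible isomorphisms between the rings $\tW^1$ of $A_F$ and of $(A\otimes C^{\otimes2})_F$. Doing the same for $B$, we get (1)$\Rightarrow$(2) in both cases.

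Clearly (2) implies (3). Assume (3) and take $F=F_A$. The generic line is an odd element of square $1$, so there is a class $y$ over $B_F$ with $[y,y]=1$. Now $\rdim[y,y]=(\rdim y)^2$, and $\rdim y$ is a multiple of the index of $B_F$. For Grothendieck-Witt rings, it follows that $B_F$ is split, so $[B]$ is a multiple of $[A]$ by Amitsur's theorem.

For Witt rings the same argument applies modulo $2$, and $B_F$ has odd index. The $2$-primary component of $[B]$ is then a multiple of $[A]$, and hence of the $2$-primary component of $[A]$. In both cases we conclude by symmetry.
\end{proof}

\begin{coro}
If $A$ has odd index, then $\tW^1(A,\sigma)\simeq W(K,\iota)[\Z/2\Z]$. In general, the $W(K,\iota)$-module $W(A^{\otimes i},\sigma^{\otimes i})$ depends up to isomorphism only on $\min(v_2(i),v_2(\exp A))$.
\end{coro}

\begin{proof}
For the first assertion, take $B=K$. For the second, this minimum determines the subgroup generated by the $2$-primary component of $i[A]$.
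\end{proof}

\section{Finite gradings}\label{sec_period}

\subsection{Reductions modulo $n$}

The commutative $\Z$-graded ring $\hGW(A,\sigma)$ of \cite{G1} has the component $GW(A^{\otimes i},\sigma^{\otimes i})$ in degree $i\geq0$, and $GW((A^\iota)^{\otimes i},\sigma^{\otimes i})$ in degree $-i$. In nonnegative degrees its product is the tensor product, and a Morita equivalence $f$ acts by $f^{\otimes i}$. If $x,y$ have the same positive degree, then $x\cdot y^\iota=[x,y]$. The construction only uses $T_\sigma$ and the strong symmetry of $\mathbf B$, so it also applies in characteristic $2$. The same goes for $\hW(A,\sigma)$.

Let $\cC$ be a class of algebras with involution over the various $(K_F,\iota)$, containing $(K,\iota)$ and stable under scalar extension. For instance, $\cC$ could consist of all algebras of exponent dividing a given integer, or just of the scalar extensions of $K$ and of a single algebra.

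\begin{defi}
Let $n\geq1$. A reduction of $\hGW$ modulo $n$ on $\cC$ is a family of $\Z/n\Z$-graded quotient rings $\hGW(A,\sigma)/J(A,\sigma)$, for $(A,\sigma)\in\cC$, such that:
\begin{itemize}
\item for each $i\in\Z$, the component of degree $i$ maps bijectively onto the component of degree $i$ modulo $n$;
\item the ideals $J$ are preserved by scalar extension and by Morita equivalences between members of $\cC$.
\end{itemize}
Reductions of $\hW$ are defined in the same way.
\end{defi}

For involutions of the first kind, Garrel's mixed ring is precisely a reduction modulo $2$. In the unitary case the answer is as follows.

\begin{thm}\label{thm_period}
The ring $\hGW$ has a reduction modulo $n$ on $\cC$ if and only if $2\exp(A)$ divides $n$ for all $(A,\sigma)\in\cC$. The ring $\hW$ has one if and only if $v_2(n)>v_2(\exp(A))$ for all $(A,\sigma)\in\cC$.
\end{thm}

\subsection{The obstruction}

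\begin{prop}\label{prop_obstruction}
Let $n\geq1$. Suppose that $u\in W(A^{\otimes n},\sigma^{\otimes n})$ satisfies $u_F=t^n$ for every extension $F$ and every line $t$ over $A_F$. Then $v_2(n)>v_2(\exp(A))$.
\end{prop}

\begin{proof}
The hypothesis is invariant under Morita equivalence, so we may assume that $\deg A\geq2$. We use the notation of Section \ref{sec_generic}, with $F=F_A$ and $e=\exp(A)$.

Since $u_F$ is the class of a line, $u$ has odd reduced dimension. So $A^{\otimes n}$ has odd index, and its exponent $j$ is odd. Put $N=nj$, which is a multiple of $e$. Choose a line $w$ over $A^{\otimes N}$, and consider the line
\[ \ell=[t_{\rm gen}^N,w_{\cO_0}] \]
over $(\cO,\iota)$.

We first compute the class of its module in $\Pic(\cO)\simeq\Z$. Over $\bar K$, write $A=\End(E)$. The right ideal generated by $p$ is $\Hom(E,\operatorname{im}p)$, that is, $\pi^*\mathcal O(-1)\otimes E^*$. So the module of $\ell$ becomes $\pi^*\mathcal O(-N)$. By Lichtenbaum's theorem, its class is $\pm N/e$.

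On the other hand, the hypothesis shows that the Witt class of $\ell_F$ is the extension of $[u^j,w]\in W(K,\iota)$. The signed discriminant, with values in the fixed field modulo norms, is defined on Witt classes and commutes with scalar extension. It follows that $\ell_F=\qf d$ for some $d\in k^\times$. Such an isometry identifies the module of $\ell$ with a fractional ideal $I\subset K(U)$, carrying the form $(a,b)\mapsto d\,\iota(a)b$. Since $\ell$ is regular and $d$ is a unit, $\iota(I)I=\cO$.

The Weil divisor $D$ of $I$ therefore satisfies $\iota D=-D$. Its class is nonzero, so $\iota$ acts by $-1$ on the infinite cyclic group $\Pic(\cO)$. Moreover $\iota$ exchanges the positive and negative parts of $D$, so that $D=D_+-\iota D_+$. The class of $D$ is thus twice that of $D_+$. Hence $N/e$ is even, and $v_2(n)=v_2(N)>v_2(e)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_period}]
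Suppose first that the numerical condition holds. Then $n$ is even; put $C=A^{\otimes n/2}$. For $\hGW$, the algebra $C$ is split, and we set $u(A)=w^2$ for a line $w$ over $C$. This is independent of $w$ by Lemma \ref{lem_lines}. For $\hW$, the algebra $C$ has odd exponent, and we set $u(A)=u_C$ as in Proposition \ref{prop_odd}.

In both cases $u(A)$ is homogeneous of degree $n$, and it is a unit since $[u(A),u(A)]=1$. By uniqueness it is compatible with scalar extension and Morita equivalences. So the ideals generated by $u(A)-1$ define a reduction modulo $n$.

Conversely, let a reduction be given. Let $u(A)$ be the unique element of degree $n$ which is congruent to $1$. It is a unit, whose inverse is the element of degree $-n$ congruent to $1$. It is compatible with scalar extension and Morita equivalences within $\cC$. In particular, $u(K)$ is given by a unit $c$ of $GW(K,\iota)$, or of $W(K,\iota)$.

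Let $A\in\cC$. After renaming the base field, we may assume that its centre is $K$. A line $t$ over $A_F$ is a Morita equivalence $K_F\to A_F$, which acts in degree $n$ by $q\mapsto qt^n$. Therefore $u(A)_F=c_Ft^n$. Proposition \ref{prop_obstruction}, applied to the Witt class of $c^{-1}u(A)$, gives $v_2(n)>v_2(\exp(A))$.

For $\hGW$, the element $c^{-1}u(A)$ moreover has reduced dimension $1$. So $A^{\otimes n}$ is split and $\exp(A)$ divides $n$. The two conditions together say that $2\exp(A)$ divides $n$.
\end{proof}

\begin{rem}
If $e=\exp(A)$ and $w$ is a line over $A^{\otimes e}$, then $\hGW(A,\sigma)/(w-1)$ is a commutative $\Z/e\Z$-graded ring with components $GW(A^{\otimes i},\sigma^{\otimes i})$, in accordance with Theorem \ref{thm_total}. Theorem \ref{thm_period} shows that these rings can never be chosen functorially, even after passing to Witt groups. For unitary quaternion algebras, for instance, the smallest functorial reduction is modulo $4$. This does not contradict Theorem \ref{thm_comm}: the $\Z/2\Z$-graded ring constructed there multiplies $x$ by $y^\iota$, and so does not require a trivialization of $A\otimes A$.
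\end{rem}

\end{document}
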